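# Polylogarithms and the Chen ranks of plane curve complements

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1. Chen ranks and resonance.** Let $U$ be a smooth complex variety and $G=\pi_1(U)$. The $q$-th *Chen rank* $\theta_q(U)$ is the rank of the $q$-th lower central quotient of the metabelian group $G/G''$. Put
$$H:=H^1(U,\mathbb C),\qquad R:={\rm Ker}\Bigl(\Lambda^2H\longrightarrow H^2(U,\mathbb C)\Bigr).$$
Both spaces depend only on $G$. One says that the *resonance vanishes* if $R$ contains no nonzero decomposable element.

Aprodu, Farkas, Papadima, Raicu and Weyman [AFPRW] proved that if $G$ is $1$-formal, $n=b_1(U)\ge 3$, and the resonance vanishes, then
$$\theta_q(U)=0\qquad\text{for } q\ge n-1. \tag{1}$$
Their bound is optimal for abstract pairs $(H,R)$. Pairs coming from geometry are very special, so one may ask whether they obey a better bound, or even one independent of $n$.

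**2. The result.** We show that they do not.

**Theorem 1.1.** *For every $n\ge4$ there is an affine plane curve with $n$ irreducible components whose complement $U$ has vanishing resonance and*
$$\theta_q(U)=n-1-q\qquad\text{for } 2\le q\le n-1 .$$
*In particular $\theta_{n-2}(U)=1$, so (1) is optimal for plane curve complements.*

This is a special case of Theorem 2.1. That theorem attaches to any finite set of rational points in a projective space a plane curve whose Chen ranks measure the failure of the points to impose independent conditions on hypersurfaces. The classes responsible are linear combinations of classical polylogarithms whose residues along an exceptional divisor cancel.

**3. Comparison with earlier work.** Suciu [S] conjectured that for a line arrangement the resonance determines $\theta_q$ by an explicit formula when $q$ is large; see also Cohen and Schenck [CS]. When the resonance vanishes, the formula reads $\theta_q=0$. Thus no single degree exists from which it holds for all plane curves.

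Polevoy and Rogov [PR] constructed an affine surface with a $3$-step nilpotent fundamental group, answering a question of Aguilar and Campana [AC]. They also report examples of higher class due to Shimoji, which I have not seen. The contribution of the present paper is the exact formula for all the Chen ranks and the optimal dependence on $b_1$.

**4. Remark.** This falls short of the corresponding problem for complex line arrangements. The components of our curves have unbounded degree, and I do not know whether Suciu's formula holds for all line arrangements from a fixed degree on.

## 2. The main result

**1. The varieties.** Let $M$ be a lattice of rank $r\ge2$ and $T:={\rm Hom}(M,\mathbb C^*)$. We write $M$ additively, and also view its elements as functions on $T$.

A collection $\chi_1,\dots,\chi_N\in M$, $N\geq 1$, is called *admissible* if its members are primitive and pairwise non-proportional, and
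$$\chi_i\pm\chi_j\pm\chi_k\ne0\qquad\text{for distinct } i,j,k. \tag{2}$$
The divisors $D_i:=\{\chi_i=1\}$ are then irreducible. Let $\widetilde T$ be the blow-up of $T$ at the identity, $E$ the exceptional divisor, and $\widetilde D_i$ the strict transform of $D_i$. Set
$$U:=\widetilde T-(\widetilde D_1\cup\dots\cup\widetilde D_N).$$
The divisor $E$ is not removed.

**2. The formula for the Chen ranks.** For a finite subset $Z$ of a projective space, let $h_Z(j)$ be the number of independent conditions that $Z$ imposes on forms of degree $j$.

**Theorem 2.1.** *Let $Z\subset\mathbb P^{r-1}(\mathbb Q)$ consist of $N\geq 1$ points, $r\ge2$.*

*(a) There is a lattice $M\subset\mathbb Q^r$ in which $Z$ is represented by an admissible collection.*

*(b) For any such collection, $U$ is the complement of a hypersurface in $\mathbb C^r$ with $N+r-1$ irreducible components.*

*(c) The resonance of $U$ vanishes.*

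*(d) One has $\theta_q(U)=N-h_Z(q-1)$ for all $q\ge2$.*

By Zariski's theorem [HL], the intersection of a hypersurface complement with a generic plane has the same fundamental group. So (c) and (d) hold also for the complement of a plane curve with $N+r-1$ components.

**3. The role of polylogarithms.** Set
$$\Lambda_q(z):=\sum_{j=0}^{q-1}\frac{(-\log z)^j}{j!}\,Li_{q-j}(z).$$
Its differential telescopes:
$$d\Lambda_q(z)=-\frac{(-\log z)^{q-1}}{(q-1)!}\,d\log(1-z).$$
On the universal cover of $T$, the function $\log\chi$ depends linearly on $\chi$. Each $1-\chi_i$ vanishes to first order along $E$. So the residue of $d\sum c_i\Lambda_q(\chi_i)$ along any lift of $E$ is, up to a constant, a value of the polynomial $\sum c_i(\log\chi_i)^{q-1}$. These residues all vanish if
$$\sum_i c_i\chi_i^{\,q-1}=0\qquad\text{in } S^{q-1}M_{\mathbb C}. \tag{3}$$
In that case $\sum c_i\Lambda_q(\chi_i)$ is a multivalued holomorphic function on $U$, although each summand ramifies along $E$. The proof of (d) shows that the solutions of (3) account for the whole of $\theta_q$.

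## 3. Examples

**1. Points on a line: proof of Theorem 1.1.** Let $x,y$ be coordinates on $T=(\mathbb C^*)^2$. Take the $N=n-1$ characters
$$x,\quad xy,\quad xy^2,\quad\dots,\quad xy^{n-2}.$$
Condition (2) holds, because a signed sum of three of them has odd exponent of $x$. In the coordinates $x$ and $z=(y-1)/(x-1)$, the surface $U$ is the complement of the curve
$$x\cdot y\cdot\prod_{i=1}^{n-2}\Bigl(y^i+z(1+y+\dots+y^{i-1})\Bigr)=0,\qquad y:=1+(x-1)z .$$
For $N$ points of $\mathbb P^1$ one has $h_Z(j)=\min(j+1,N)$. So Theorem 2.1 gives Theorem 1.1.

**2. Six points in the plane.** Suppose that six points of $\mathbb P^2(\mathbb Q)$ lie on a smooth conic. Then $b_1=8$, $\theta_2=3$ and $\theta_3=1$. If they lie on no conic, then $b_1$ and $\theta_2$ are the same, but $\theta_3=0$.

## 4. Proofs

**1. The results used.** Let $U$ be the complement of a hypersurface in an affine space, and let $f_1,\dots,f_n$ be equations of its components. We need the following known facts.

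i) The forms $d\log f_i$ are a basis of $H$. A linear combination of the forms $d\log f_i\wedge d\log f_j$ is exact only if it is zero. The latter is Deligne's theorem that global logarithmic forms inject into cohomology [D].

ii) The group $\pi_1(U)$ is $1$-formal (Kohno [K]).

iii) For a $1$-formal group and $q\ge2$, the rank $\theta_q$ is the dimension of the kernel of
$$\partial:\ S^{q-2}H\otimes R\longrightarrow S^{q-3}H\otimes\Lambda^3H,\qquad P\otimes\rho\longmapsto\sum_a\frac{\partial P}{\partial e_a}\otimes e_a\wedge\rho , \tag{4}$$
where $\{e_a\}$ is a basis of $H$ and $S^{-1}H=0$. This is the dual form of the theorem of Papadima and Suciu [PS] that computes Chen ranks by the infinitesimal Alexander invariant.

**2. Proof of (a).** Represent the points of $Z$ by primitive vectors $v_i\in\mathbb Z^r$. Choose distinct primes $\ell_1,\dots,\ell_N$ such that the vectors $v_j$ remain pairwise independent modulo each $\ell_i$. Put
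$$\chi_i:=v_i/\ell_i,\qquad M:=\mathbb Z^r+\sum_i\mathbb Z\chi_i .$$
We check primitivity one prime at a time. At primes other than the $\ell_i$ nothing has changed. At $\ell_i$, the pair $v_i,v_j$ extends to a basis of $\mathbb Z_{(\ell_i)}^r$, so the pair $\chi_i,\chi_j$ extends to a basis of $M_{(\ell_i)}$. Hence all the $\chi_j$ are primitive in $M$.

Condition (2) holds because $\chi_j,\chi_k\in\mathbb Z_{(\ell_i)}^r$, while $\chi_i\notin\mathbb Z_{(\ell_i)}^r$.

**3. Proof of (b).** Extend $x_1:=\chi_1$ to a basis $x_1,\dots,x_r$ of $M$. The chart $\widetilde T-\widetilde D_1$ has coordinates $x_1$ and $z_j=(x_j-1)/(x_1-1)$, $j\ge2$. It is the complement in $\mathbb C^r$ of the $r$ irreducible hypersurfaces
$$x_1=0,\qquad 1+(x_1-1)z_j=0 .$$
In this chart $\widetilde D_i$, $i\ge2$, is the divisor of $(1-\chi_i)/(1-\chi_1)$. This proves (b).

Identify $\chi\in M$ with $d\log\chi$. Put $u_i:=d\log(1-\chi_i)$ and
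$$H':=M_{\mathbb C}\oplus\mathbb Cu_1\oplus\dots\oplus\mathbb Cu_N .$$
Let $v:H'\to\mathbb C$ be the residue along $E$, so that $v(M_{\mathbb C})=0$ and $v(u_i)=1$. Let $R'\subset\Lambda^2H'$ consist of the elements that vanish as differential forms. By i),
$$H={\rm Ker}\,v,\qquad R=R'\cap\Lambda^2H .$$

**4. The relations between logarithmic forms.**

**Proposition 4.1.** *The elements $\chi_i\wedge u_i$ form a basis of $R'$.*

**Proof.** They are linearly independent and lie in $R'$. Consider any element of $R'$,
$$\omega+\sum_i u_i\wedge m_i+\sum_{i<j}a_{ij}\,u_i\wedge u_j,\qquad \omega\in\Lambda^2M_{\mathbb C},\quad m_i\in M_{\mathbb C},$$
and put $a_{ji}=-a_{ij}$, $a_{ii}=0$. Taking the residue along $D_k$ gives
$$\Bigl(m_k+\sum_{l\ne k}a_{kl}u_l\Bigr)\Big|_{D_k}=0. \tag{5}$$

We claim that all the $a_{ij}$ vanish. Suppose not. Among the pairs with $a_{ij}\ne0$, choose one for which $L:=\mathbb Z\chi_i+\mathbb Z\chi_j$ has the largest index in its saturation $\overline L\subset M$.

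The group $\overline L/L$ is cyclic, since $\chi_i$ is primitive. The components of $D_i\cap D_j$ correspond to its characters. Let $Y$ be the component given by a faithful character. An element of $M$ is identically $1$ on $Y$ if and only if it lies in $L$.

Set $S:=\{k:\chi_k\in L\}$. For $k\in S$, the variety $Y$ is a divisor in $D_k$. The restriction of $1-\chi_l$ to $D_k$ has order $1$ along $Y$ if $l\in S-\{k\}$, and order $0$ if $l\notin S$. So the residue of (5) along $Y$ gives
$$\sum_{l\in S}a_{kl}=0\qquad\text{for } k\in S. \tag{6}$$

Join $k,l\in S$ by an edge if $a_{kl}\ne0$. This graph has an edge, and by (6) it has no vertex of valency one. For each edge, $\chi_k,\chi_l$ is a basis of $L$, since otherwise $\mathbb Z\chi_k+\mathbb Z\chi_l$ would have larger index in $\overline L$.

Fix a Euclidean norm on $L_{\mathbb R}$, and take a non-isolated vertex $k$ for which $|\chi_k|$ is largest. It has two distinct neighbours $l,l'$. Both $\chi_l$ and $\chi_{l'}$ complete $\chi_k$ to a basis of $L$, so
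$$\chi_l\pm\chi_{l'}=t\chi_k,\qquad t\in\mathbb Z .$$
Since $\chi_l$ and $\chi_{l'}$ are not proportional, $t\ne0$ and
$$|t|\,|\chi_k|<|\chi_l|+|\chi_{l'}|\le2|\chi_k| .$$
Thus $t=\pm1$, contradicting (2). The claim is proved.

Now (5) says that $m_k$ vanishes on $D_k$, so $m_k\in\mathbb C\chi_k$. Subtracting multiples of the $\chi_k\wedge u_k$, we are left with the invariant form $\omega$, which must be zero. The proposition is proved.

**5. Proof of (c).** An element of $\Lambda^2H'$ lies in $\Lambda^2H$ if and only if its contraction with $v$ is zero. Hence
$$R=\Bigl\{\rho=\sum_ic_i\,\chi_i\wedge u_i\ :\ \sum_ic_i\chi_i=0\Bigr\}.$$
For such $\rho$,
$$\rho\wedge\rho=2\sum_{i<j}c_ic_j\,\chi_i\wedge u_i\wedge\chi_j\wedge u_j ,$$
and the four-vectors on the right are linearly independent. If $\rho$ is decomposable, at most one $c_i$ is therefore nonzero. Then $\sum c_i\chi_i=0$ forces $\rho=0$.

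**6. Proof of (d).** We first compute the kernel of (4) for the pair $(H',R')$. By Proposition 4.1, an element of $S^{q-2}H'\otimes R'$ is uniquely a sum $\sum P_i\otimes\chi_i\wedge u_i$. Suppose that it is killed by $\partial$.

For $i\ne j$, the component of its image containing $u_i\wedge u_j$ gives
$$\frac{\partial P_i}{\partial u_j}\otimes\chi_i=\frac{\partial P_j}{\partial u_i}\otimes\chi_j .$$
Since $\chi_i$ and $\chi_j$ are independent, both sides vanish. The component containing $u_i$ and no other $u_j$ shows that $P_i$ depends on $M_{\mathbb C}$ only through $\chi_i$. Conversely, these conditions are sufficient. So the kernel consists of the sums
$$\xi=\sum_iP_i(\chi_i,u_i)\otimes\chi_i\wedge u_i ,$$
where the $P_i$ are arbitrary binary forms of degree $q-2$.

The kernel for $(H,R)$ consists of those $\xi$ that lie in $S^{q-2}H\otimes\Lambda^2H$. This imposes one condition on each tensor factor.

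The first factor must be killed by the derivation $v=\sum_j\partial/\partial u_j$. As the $\chi_i\wedge u_i$ are independent, this means $\partial P_i/\partial u_i=0$ for each $i$. So $P_i=c_i\chi_i^{q-2}$.

The second factor must be killed by contraction with $v$. This means
$$\sum_ic_i\,\chi_i^{\,q-2}\otimes\chi_i=0,$$
which is equivalent to (3).

The powers $\chi_i^{\,q-1}$ span a space of dimension $h_Z(q-1)$, since they represent evaluation of forms of degree $q-1$ at the points of $Z$. So the solutions of (3) form a space of dimension $N-h_Z(q-1)$. By ii) and iii), this dimension is $\theta_q(U)$. Theorem 2.1 is proved.
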